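\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Search}{\textsc{Search}}
\title{Maximizing $p$-Mean Welfare with Submodular Valuations for Negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the allocation of $m$ indivisible items to $n$ players with arbitrary monotone submodular valuations, where the goal is to maximize the $p$-mean of the players' values. Constant-factor approximations are known for each fixed $p\in[0,1]$. For fixed $p<0$, which includes the harmonic mean, the known ratios are polynomial in $n$, even for additive valuations. We give two deterministic algorithms for every fixed $p<0$.

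The first achieves a constant ratio in time $(n+m)^{O(\log\log n)}$. The constant is $O(p^2)$ when $p\le-1$. The second achieves ratio $O(n^\delta)$ in polynomial time, for any constant $\delta>0$. Both perform large tree-shaped swaps on a matching of players to items, and find these swaps by a recursive search of small depth.
\end{abstract}

\section{Introduction}
Let $P$ be a set of $n$ players and $R$ a set of $m$ items. Player $i$ has a valuation $f_i\colon 2^R\to\mathbb R_{\ge0}$. The \emph{$p$-mean welfare} of an allocation $(S_i)_{i\in P}$ into disjoint sets is
\[
\Big(\frac1n\sum_{i\in P}f_i(S_i)^p\Big)^{1/p}.
\]
This is the standard scale between efficiency and fairness. It gives the average value at $p=1$, Nash welfare as $p\to0$, and the max-min objective of the Santa Claus problem as $p\to-\infty$. For submodular valuations, a constant approximation is known for every fixed $p\in[0,1]$. To our knowledge, it has remained open whether any fixed $p<0$ admits a constant or even subpolynomial ratio. This holds even for additive valuations and with quasi-polynomial time allowed.

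The obstacle is the interplay between large and small items. One player may need many small items, each of which is the only large item of somebody else. The displaced players then need many small items in turn, and so on. For Nash welfare such displacements can be repaired by recomputing one matching, because the objective is a product. For $p<0$, one player who is left with too little can ruin the objective.

In this paper we show that it is enough to follow these displacements for $O(\log\log n)$ steps. This gives a constant ratio. Following them for a constant number of steps already gives ratio $O(n^\delta)$.

\subsection{Related work}
For $0<p\le1$ the functions $f_i^p$ are submodular, so Vondr\'ak's welfare algorithm~\cite{V08} applies. Constant ratios for Nash welfare are due to Cole and Gkatzelis~\cite{CG15} for additive valuations and to Li and Vondr\'ak~\cite{LV21} for submodular ones; see also~\cite{GHLVV23}. For all $p\le1$, Barman, Bhaskar, Krishna and Sundaram~\cite{BBKS20} and Chaudhury, Garg and Mehta~\cite{CGM21} gave $O(n)$-approximations. These work for subadditive valuations. With polynomially many value queries they are essentially optimal already for XOS valuations~\cite{BBKS20}, so any substantial improvement has to use more structure.

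For the Santa Claus problem, Chakrabarty, Chuzhoy and Khanna~\cite{CCK09} obtained ratio $(n+m)^\delta$ in polynomial time and a polylogarithmic ratio in quasi-polynomial time. Bamas, Morell and Rohwedder~\cite{BMR25} extended this to submodular valuations, and Chen et al.~\cite{CFHLZ26} recently gave an $O(\sqrt n)$-approximation. Using one of these algorithms for a finite $p<0$ loses a further factor $n^{1/|p|}$.

Our approach is related to the work of Chekuri, Rohwedder, Singer, Vondr\'ak and Zenklusen~\cite{CRSVZ26} on submodular maximization over perfect matchings and common matroid bases. They improve a solution by swaps that are too large to enumerate, and find them by recursive search~\cite{CP05} in the exchange graph. They measure losses by an additive function made of ordered marginal values. They turn an infeasible swap into feasible ones by averaging and polytope integrality. Like them, we find large swaps by recursive search, though ours are trees rather than cycles, and we use their ordered marginal values to label the optimal bundles.

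\subsection{Our contributions}
\paragraph{Submodular $p$-Mean Welfare:} The input consists of monotone submodular functions $f_i$ with $f_i(\emptyset)=0$, given by value oracles. The functions are otherwise arbitrary: they need not be normalized or related to each other. An $\alpha$-approximation is an allocation whose $p$-mean welfare is at least $1/\alpha$ times the optimum.

\begin{theorem}\label{thm:main}
Fix $p<0$ and let $q=-p$ and $k=\lceil q\rceil$. For every integer $a\ge24$, Submodular $p$-Mean Welfare has a deterministic $O(2^{a+14/q}k^2)$-approximation with running time $(n+m)^{O(h)}$, where
\[
h\le 1+2k\,\big\lceil\log_2\max\{1,(\log_2n)/a\}\big\rceil .
\]
\end{theorem}

Taking $a=24$ and $a=\max\{24,\lceil\delta\log_2n\rceil\}$, respectively, gives our two results.

\begin{corollary}\label{cor:const}
For every fixed $p<0$ there is a constant-factor approximation with running time $(n+m)^{O(\log\log n)}$. For $p\le-1$ the ratio is $O(p^2)$ and the exponent is $O(|p|\log\log n)$.
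\end{corollary}

\begin{corollary}\label{cor:poly}
For every fixed $p<0$ and $\delta>0$ there is a polynomial-time $O(n^\delta)$-approximation.
\end{corollary}

Both corollaries also hold for weighted $p$-means, because a weight can be absorbed by scaling $f_i$. Corollary~\ref{cor:const} rules out superconstant NP-hardness unless NP has algorithms with running time $N^{O(\log\log N)}$. We do not obtain a constant ratio in polynomial time.

The small depth comes from the following trade. A player at depth $t$ of a swap asks for only a fraction $\tau_t$ of a good bundle. So only about a fraction $\tau_0\cdots\tau_{t-1}$ of the players at depth $t$ of an optimal swap is disturbed. The objective sums over the players, so we can afford to shrink the values of these few players by the $q$-th root of that fraction. Hence $\tau_t$ may decrease doubly exponentially in $t$. Once $\tau_t\le1/n$, a player can simply skip all matched items, and the swap ends.

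Several other ingredients have precedents. Trees of displacements appear in~\cite{BCG09,CCK09}, and thinning them level by level appears in~\cite{BR23}. We cut a fractional matching into clusters following Bansal and Sviridenko~\cite{BS06}, use the ellipsoid method in the round-or-cut style of~\cite{CFLP00}, and let an element evict only much cheaper ones, as in streaming matching~\cite{FKMSZ05}.

\section{Preliminaries}
The \emph{cost} of a player with value $v$ is $v^{-q}$. We want to minimize the total cost, and an allocation of cost at most $\alpha^q$ times the optimum is an $\alpha$-approximation. We may assume that the optimal cost is finite, since otherwise every allocation has welfare $0$. Until Section~\ref{sec:final} we also assume that the valuations are scaled so that the optimal cost is at most $1$.

\paragraph{Edges and requests:} An \emph{edge} is a pair $(i,r)$ with $f_i(\{r\})>0$, and its cost is $f_i(\{r\})^{-q}$. For a set $G$ of edges, $\cost(G)$ is their total cost and $N_G(Q)$ is the set of items adjacent to $Q\subseteq P$. A \emph{request} is a copy of an item. Different requests may be copies of the same item.

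A set of players and requests is \emph{$G$-matchable} if its members can be given distinct items, so that each player gets an item along an edge of $G$ and each request gets its own item. The $G$-matchable sets form a transversal matroid.

\begin{lemma}\label{lem:exchange}
Let $B$ be $G$-matchable. Let $A$ be a set of players, $F$ a set of edges, and $S$ a set of requests disjoint from $B$, such that $S\cup(B\setminus A)$ is $(G\cup F)$-matchable.
\begin{enumerate}
\item[(a)] There are pairwise disjoint sets $X_e\subseteq A\cap B$ with $|X_e|\le1$, and pairwise disjoint sets $F_e\subseteq F$, for $e\in S$, with the following property. For every $S'\subseteq S$, the set $S'\cup(B\setminus\bigcup_{e\in S'}X_e)$ is $(G\cup\bigcup_{e\in S'}F_e)$-matchable.
\item[(b)] Let $G'\supseteq G$, and let $B'$ be $G'$-matchable and disjoint from $S$. After deleting at most $|B'\setminus B|$ requests from $S$, the set $S\cup(B'\setminus A)$ is $(G'\cup F)$-matchable.
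\end{enumerate}
\end{lemma}
\begin{proof}
Take matchings $\mu$ for $B$ and $\nu$ for $S\cup(B\setminus A)$. Each $e\in S$ starts its own alternating path in $\mu\,\Delta\,\nu$. This path ends in an item that $\mu$ leaves free or in a player of $A\cap B$. Let $X_e$ contain that player, if any, and let $F_e$ be the edges of $F$ on the path. Switching $\mu$ along the paths of $S'$ proves (a).

For (b), the set $S\cup(B'\setminus A)$ arises from an independent set by adding at most $|B'\setminus B|$ elements. Its subset $B'\setminus A$ is independent. Extending this subset to a basis leaves out at most $|B'\setminus B|$ elements, all from $S$.
\end{proof}

\paragraph{Parameters:} For $t\ge0$ let $a_t=a\,2^{\lfloor t/(2k)\rfloor}$ and
\[
\tau_t=2^{-a_t},\quad s_t=\frac{k}{8(t+k)^3},\quad \gamma_t=\frac{s_{t+1}\tau_t}{8},\quad \psi_t=\prod_{u<t}16\tau_u,\quad \zeta_t=2^t\psi_t,\quad \theta_t=\gamma_t^{-q}\zeta_t .
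\]
Put $b=\gamma_0^{-q}$ and $h=1+\min\{t:a_t\ge\log_2n\}$. Then $h$ satisfies the bound in Theorem~\ref{thm:main}. Moreover, $\gamma_t\le\tau_t/8$, $\gamma_{h-1}\le1/(8n)$ and $32\tau_t\le2^{-19}$.

\begin{lemma}\label{lem:param}
We have $\sum_{t\ge1}(4t+4)s_t\le1/2$, and $2^t\theta_t\le2^{-t}b$ for all $t\ge0$.
\end{lemma}
\begin{proof}
The sum is at most $\frac k2\sum_{t\ge1}(t+k)^{-2}\le\frac12$. For the second claim, $q\le k$ gives
\[
(\gamma_0/\gamma_t)^q\le 2^{k(a_t-a)}\Big(1+\frac t{k+1}\Big)^{3k}\le2^{k(a_t-a)+5t}.
\]
The sum $\sum_{u<t}a_u$ is at least $2k(a_t-a)$ and at least $24t$. So it is at least $k(a_t-a)+12t$. Hence $4^t\theta_t/b=2^{7t-\sum_{u<t}a_u}(\gamma_0/\gamma_t)^q\le1$.
\end{proof}

\paragraph{Nodes and bundles:} A \emph{node} $(i,t,y)$ consists of a player $i$, a \emph{depth} $t$, and a \emph{price} $y$, which is a power of two. Its \emph{target value} is $V=(\zeta_ty)^{-1/q}$. A \emph{bundle} for this node is a set $S$ of requests, each with a \emph{label} $w(e)$ that is a power of two in $[1/(16m),\gamma_t]$. The \emph{mass} of $S$ is $w(S)=\sum_{e\in S}w(e)$. A request $e\in S$ has depth $t+1$ and price $y\,w(e)/\tau_t$.

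For $J\subseteq R$, let $S[J]$ be the requests of $S$ whose item lies in $J$. The bundle is \emph{$\lambda$-admissible} if
\[
w(S[J])\le\lambda f_i(J)/V\qquad\text{for all }J\subseteq R .
\]
This can be tested in polynomial time by submodular minimization~\cite{S03}.

\begin{lemma}\label{lem:extend}
Let $S$ be a $2$-admissible and $T$ a $1$-admissible bundle for the same node. Let $T'$ consist of the $e\in T$ for which $S+e$ is not $2$-admissible. Then $w(T')\le w(S)$.
\end{lemma}
\begin{proof}
The function $g(J)=2f_i(J)/V-w(S[J])$ is nonnegative and submodular, hence subadditive. Each $e\in T'$ has a set $J_e$ that contains its item and satisfies $g(J_e)<w(e)$. With $J=\bigcup_{e\in T'}J_e$ we get $w(T')\ge g(J)\ge2w(T')-w(S)$.
\end{proof}

\paragraph{The optimal allocation:} Fix an optimal allocation $(O_i)$. Let $v_i=f_i(O_i)$ and $\kappa_i=v_i^{-q}$, so that $\sum_i\kappa_i\le1$. The \emph{lead item} $r_i$ of player $i$ maximizes $f_i(\{r\})$ over $r\in O_i$. Call $i$ \emph{$t$-spread} if $f_i(\{r_i\})<\gamma_tv_i$. If $i$ is not $t$-spread, the edge $(i,r_i)$ costs at most $\gamma_t^{-q}\kappa_i$. Let $A^*$ be the set of $0$-spread players.

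\begin{lemma}\label{lem:optbundle}
Let $i$ be $t$-spread and $\zeta_ty\ge\kappa_i$. Then $(i,t,y)$ has a $1$-admissible bundle of mass at least $1/4$, whose items are distinct elements of $O_i-r_i$. If $t=h-1$, the bundle can also avoid any given set of at most $n$ items.
\end{lemma}
\begin{proof}
Order $O_i$ arbitrarily. Give each item its marginal value with respect to the earlier ones, divided by $v_i$. These numbers sum to $1$ and are each below $\gamma_t$. By submodularity, their sum over $J\cap O_i$ is at most $f_i(J)/v_i\le f_i(J)/V$.

Discard $r_i$, the items whose number is below $1/(8m)$, and the items to be avoided. Each of these three steps loses at most $1/8$. Round the remaining numbers down to powers of two and use them as labels.
\end{proof}

\section{From fractional matchings to groups}\label{sec:groups}
We keep a guess $x\in\mathbb R_{\ge0}^P$ for the indicator vector of $A^*$. Call $x$ \emph{plausible} if there is a nonnegative vector $z$ on the edges with
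\[
\sum_rz_{ir}\ge1-x_i\quad(i\in P),\qquad\sum_iz_{ir}\le1\quad(r\in R),\qquad\sum_{(i,r)}\cost(i,r)\,z_{ir}\le b .
\]
The plausible vectors form an up-closed polyhedron. It contains $\mathbf 1_{A^*}$, as the edges $(i,r_i)$ for $i\notin A^*$ show.

The next lemma finds a cheap matching of some of the players. It also finds groups with the following property: if one player from each group is served by other means, all remaining players can be matched with room to spare.

\begin{lemma}\label{lem:groups}
Given a plausible $x$, we can find in polynomial time an edge set $G_0$ of cost at most $6b$, a $G_0$-matchable set $P_0\subseteq P$, and disjoint \emph{groups} $\Gamma\subseteq P$ with $x(\Gamma)\ge1/16$, such that the following holds. For every $A\subseteq P$ that meets all groups, we can find an edge set $G_1$ of cost at most $8b$ with
\begin{equation}\label{eq:hall}
|N_{G_0\cup G_1}(Q)|\ge|Q|+|Q\setminus P_0|\qquad\text{for all }Q\subseteq P\setminus A .
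\end{equation}
\end{lemma}
\begin{proof}
Lower each $x_i$ to at most $1$. Take a basic minimum-cost $z$ with $\sum_rz_{ir}=1-x_i$ for all $i$ and $\sum_iz_{ir}\le1$ for all $r$. Its support is a forest, and we root each tree at a player. Delete the edge from a player to its parent item whenever its $z$-value is at most $1/2$. Now each item has at most one child.

Consider one resulting component, with player set $K$ and top player $u$. Let $b_K$ be the sum of $\cost(i,r)z_{ir}$ over its edges. An edge from a player to its parent item is \emph{upward}, and one to a child item is \emph{downward}. Put all upward edges into $G_0$, at cost at most $2b_K$. Different components have disjoint item sets, so it suffices to prove~\eqref{eq:hall} for $Q\subseteq K$, counting only items of this component.

Send $1/2$ unit of flow down from $u$. Player $i$ may absorb up to $x_i$ and pass up to $z_{ir}$ to each child item $r$. An item passes its flow to its child, or absorbs it if it has none. This is possible at $u$, since $u$ lost an edge of value at most $1/2$. Any other player $i$, with parent item $r$, receives at most $1-z_{ir}$, which is exactly what it can dispose of.

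Decompose the flow into paths. Call a path \emph{short} if its downward edges cost at most $4b_K$. By Markov's inequality, the short paths carry flow at least $1/4$. If some short path ends in an item, add its downward edges to $G_0$. Then $K$ is matchable, we put it into $P_0$, and~\eqref{eq:hall} holds.

Otherwise let $\nu(i)\le x_i$ be the flow on the short path ending in $i$, and let $\bar\nu=\nu(K)\ge1/4$. View $K$ as a tree whose edges are the items with two neighbors. Let $c$ be a deepest player whose subtree has $\nu$-value above $\bar\nu/2$. Every component of $K-c$ has $\nu$-value at most $\bar\nu/2$.

The path from $u$ to $c$ is part of a short path. Add its downward edges to $G_0$. Now every player of $K-c$ can be matched to its neighboring item in the direction of $c$, and we put $K-c$ into $P_0$. This proves~\eqref{eq:hall} when $c\notin Q$. If $\nu(c)\ge\bar\nu/4$, we create the single group $\{c\}$, which forces $c\notin Q$.

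If $\nu(c)<\bar\nu/4$, collect components of $K-c$ in order of decreasing $\nu$-value until their total reaches $\bar\nu/4$. This total is at most $\bar\nu/2$, so the other components also have total at least $\bar\nu/4$. In each of these two families, the players with $\nu(i)>0$ form a group. Given $A$, pick a member $j\in A$ of each of the two groups, and put the downward edges of its short path into $G_1$. Then each player before $j$ on the path from $c$ to $j$ is adjacent in $G_0\cup G_1$ to the next item on that path.

Let $c\in Q\subseteq K\setminus A$. On each of the two paths, take the first player outside $Q$. The item matched to it is adjacent to its predecessor, which lies in $Q$. Together with the items matched to $Q-c$, this gives $|Q|+1$ neighbors.
\end{proof}

Our main technical lemma says that a guess either leads to a good allocation or can be refuted.

\begin{lemma}\label{lem:main}
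Given a plausible $x$, we can find in time $(n+m)^{O(h)}$ either an allocation of cost at most $2^{14}b$, or a nonzero vector $\omega\in\mathbb R_{\ge0}^P$ with
\[
\omega\cdot x-\omega(A^*)\ge\|\omega\|_1/(50n).
\]
\end{lemma}

\section{Serving the groups by tree swaps}\label{sec:swaps}
In this section we prove Lemma~\ref{lem:main}. Fix $x$, and take $G_0$, $P_0$ and the groups from Lemma~\ref{lem:groups}.

The algorithm keeps a growing set $G$ of \emph{bought} edges, initially $G_0$. It also keeps a collection of \emph{live} nodes and requests, initially empty. Let $\Lambda_t=2^{4t+4}$, and call two prices \emph{$t$-related} if their ratio is an integer power of $\Lambda_t$. This divides the prices into $4t+4$ classes.

For $1\le t\le h$ and a price $y$, consider the live nodes and requests of depth $t$ whose price is at least $y$ and $t$-related to $y$. Let $B_{t,y}$ arise from $P_0$ by removing the players of these nodes and adding these requests. Between swaps we maintain the invariant
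\begin{equation}\label{eq:inv}
B_{t,y}\text{ is $G$-matchable for all $t$ and $y$.}
\end{equation}

\subsection{Finding a swap recursively}
A search starts with working copies $\hat B_{t,y}=B_{t,y}$, which it updates independently of each other. It builds a bundle one request at a time. A request may displace one player, who must then find a bundle recursively.

\medskip\noindent\textbf{Algorithm 1: $\Search(i,t,y)$.}
\begin{enumerate}
\item If $t=h$, fail. Otherwise set $S=\emptyset$.
\item While $w(S)<\tau_t$, look for a new labelled request $e$, of price $y'$ say, and a set $X\subseteq P\cap\hat B_{t+1,y'}$ with $|X|\le1$, such that:
\begin{enumerate}
\item $S+e$ is $2$-admissible for $(i,t,y)$;
\item $(\hat B_{t+1,y'}\setminus X)+e$ is $(G\cup F)$-matchable for some $F$ with $\cost(F)\le\theta_{t+1}y'$;
\item if $X=\{j\}$, the call $\Search(j,t+1,y')$ succeeds.
\end{enumerate}
Take the first such pair, keep the changes made by its recursive call, and set $S\gets S+e$, $G\gets G\cup F$ and $\hat B_{t+1,y'}\gets(\hat B_{t+1,y'}\setminus X)+e$. If there is no such pair, undo all changes made during this call and fail.
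\item Create the node $(i,t,y)$ with bundle $S$, and succeed.
\end{enumerate}

Condition (b) is a minimum-cost matching problem. The recursive call in (c) changes only working copies of depth at least $t+2$, and it can only enlarge $G$. So all working copies stay $G$-matchable.

A bundle built by the algorithm has mass at most $2\tau_t$, so its requests have total price at most $2y$. Each displaced player is paired with a request of the same price. By induction, at the end of $\Search(i,t,y)$, or between two of its iterations,
\begin{equation}\label{eq:growth}
\text{the requests it has created at depth $t+d$ have total price at most $2^dy$.}
\end{equation}
The same bound holds for its nodes at depth $t+d$.

\subsection{From swaps to feasible states}
When a call at depth $0$ succeeds, we \emph{commit} it: all nodes and requests that it created become live. This may violate~\eqref{eq:inv}, because the working copies ignored new requests of higher price.

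To \emph{repair} the state, go through the prices $y$ of each depth $t$ in decreasing order. Discard as few live requests of depth $t$ and price exactly $y$ as needed to make $B_{t,y}$ matchable. This is possible, because without these requests $B_{t,y}$ is contained in the already repaired set $B_{t,\Lambda_ty}$.

A live node of depth $t$ \emph{dies} if the live requests of its bundle have mass below $\tau_t/2$. It then ceases to be live, so its player may return to some of the sets $B_{t,y}$, and we repair again. We process deaths one at a time until none is left.

The full algorithm gives each group $\Gamma$ a price $y_\Gamma$. Initially all prices equal the power of two $y_0\in(1/(2n),1/n]$. Let $Z=\sum_\Gamma y_\Gamma$.

\medskip\noindent\textbf{Algorithm 2.} While $Z<2^{11}$ and some group $\Gamma$ has no player with a live node of depth $0$:
\begin{enumerate}
\item If some $i\in\Gamma$ has not been tried at price $y_\Gamma$, call $\Search(i,0,y_\Gamma)$. If the call succeeds, commit it, repair, and process the deaths.
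\item Otherwise double $y_\Gamma$.
\end{enumerate}

Let $Y$ be the total price of the successful calls at depth $0$. By~\eqref{eq:growth}, the committed requests of depth $t$ have total price at most $2^tY$, and so do the committed nodes. Let $D_t$ be the total price of the nodes of depth $t$ that died.

\begin{lemma}\label{lem:deaths}
We have $D_0\le Y/16$. Consequently, $D_0\le Z/15$ and $Y\le16Z/15$.
\end{lemma}
\begin{proof}
After a commit, $B_{t,y}$ is contained in the union of the matchable set $\hat B_{t,y}$ and the new requests of depth $t$ with higher $t$-related price. The repair therefore discards at most one request of price $y$ for each of these. So a new request of price $y'$ is responsible for discards of total price at most $y'/(\Lambda_t-1)\le2y'/\Lambda_t$.

When a node of depth $t\ge1$ and price $y'$ dies, only the sets $B_{t,y}$ with $t$-related $y\le y'$ change, and each gains at most one element. This causes discards of total price at most $2y'$. Hence the discarded requests of depth $t$ have total price at most $2^{t+1}Y/\Lambda_t+2D_t$.

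A node of price $y$ that dies has lost requests of total price more than $y/2$. Thus $D_{t-1}\le2^{t+2}Y/\Lambda_t+4D_t$. Since $D_h=0$,
\[
D_0\le\sum_{t\ge1}4^{t-1}\,\frac{2^{t+2}Y}{2^{4t+4}}=\frac Y{16}.
\]
Each group has at most one live node of depth $0$, and its price is $y_\Gamma$. So $Y\le D_0+Z$, which gives the other two bounds.
\end{proof}

\subsection{Analysis of the search}
We now show that the search rarely fails for players of $A^*$. Define the \emph{weight} of a node or request of depth $t$ and price $y$ to be $\psi_ty$. A bundle $S$ of a node $v$ then has weight $\wt(S)=16\,w(S)\wt(v)$.

Consider a graph $G$ and $G$-matchable sets $\hat B_{t,y}$. A \emph{witness} $W$ with top depth $t_0$ consists of the following data, which are used only in the analysis:
\begin{itemize}
\item Finitely many \emph{virtual nodes} of depths $t_0,\dots,h$, those of equal depth having distinct players. Each virtual node $v$ has a $1$-admissible bundle $S_v$, which may be empty and must be empty at depth $h$.
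\item An edge set $F_{t,y}$ for each $t>t_0$ and each price $y$.
\end{itemize}
Let $S_{t,y}$ be the requests of these bundles with depth $t$ and price $y$. Let $A_{t,y}$ be the players of the virtual nodes with depth $t$ and price $y$. We require that
\[
S_{t,y}\cup(\hat B_{t,y}\setminus A_{t,y})\text{ is $(G\cup F_{t,y})$-matchable}\qquad\text{for all $t>t_0$ and all $y$.}
\]
The \emph{top nodes} are the virtual nodes of depth $t_0$. The \emph{defect} of a virtual node is $\df(v)=\max\{0,\,4\wt(v)-\wt(S_v)\}$. It vanishes if $w(S_v)\ge1/4$. The defect of the witness is
\[
\df(W)=\sum_v\df(v)+\sum_{t,y}\frac{\psi_t}{\theta_t}\cost(F_{t,y}).
\]
Deleting a request raises the defect by at most the weight of that request. We use two operations on witnesses.

\emph{Pruning.} Suppose that $G$ grows and each $\hat B_{t,y}$ is replaced by a matchable set $\hat B'_{t,y}$. By Lemma~\ref{lem:exchange}(b), deleting requests gives a witness for the new sets. The defect grows by at most $\sum_{t,y}\psi_ty\,|\hat B'_{t,y}\setminus\hat B_{t,y}|$.

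\emph{Splitting.} Suppose that the top nodes are partitioned into classes. Then each class is the set of top nodes of a witness, and the defects of these witnesses sum to at most $\df(W)$. To see this, proceed by increasing depth. A request $e\in S_{t,y}$ inherits the class of its node. Apply Lemma~\ref{lem:exchange}(a) to each pair $(t,y)$, and give the same class to the edges $F_e$ and to the virtual node with player in $X_e$. Delete everything that receives no class.

\begin{lemma}\label{lem:search}
Suppose that the current working copies have a witness $W$ with a single top node $v=(i,t,y)$ and $\df(W)\le\wt(v)$. Then $\Search(i,t,y)$ succeeds.
\end{lemma}
\begin{proof}
We use downward induction on $t$. An empty bundle would give $\df(v)=4\wt(v)$, so $t<h$. Consider an iteration with current bundle $S$, where $w(S)<\tau_t$. It suffices to show that a pair satisfying (a)--(c) exists.

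By~\eqref{eq:growth}, the requests added so far at depth $t+d$ have weight at most $\psi_{t+d}2^dy\le2^{-19d}\wt(v)$. Pruning $W$ therefore raises its defect by less than $\wt(v)/2$. Next, delete from $S_v$ every request $e$ for which $S+e$ is not $2$-admissible. By Lemma~\ref{lem:extend}, this adds at most $16\tau_t\wt(v)\le\wt(v)/2$. The defect is now at most $2\wt(v)$.

Apply Lemma~\ref{lem:exchange}(a) at depth $t+1$ to get $X_e$ and $F_e$ for each remaining $e\in S_v$. Split the deeper part of the witness so that each nonempty $X_e$ gives the single top node of a witness $W_e$. Put $\df(W_e)=0$ if $X_e$ is empty. Then
\[
\sum_{e\in S_v}\Big(\frac{\psi_{t+1}}{\theta_{t+1}}\cost(F_e)+\df(W_e)\Big)\le2\wt(v)-\df(v)<4\wt(v)-\df(v)\le\sum_{e\in S_v}\wt(e).
\]
So for some $e$, of price $y'$ say, the term on the left is below $\wt(e)=\psi_{t+1}y'$. This gives $\cost(F_e)<\theta_{t+1}y'$, which is (b). It also gives $\df(W_e)<\psi_{t+1}y'$, so (c) holds by induction. Condition (a) holds for all remaining requests.
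\end{proof}

Let $\omega_i$ be the largest price $y$ for which $\Search(i,0,y)$ failed in Algorithm~2. Put $\omega_i=0$ if there was no such failure.

\begin{lemma}\label{lem:fail}
We have $\omega(A^*)\le8+Y/2^{10}$.
\end{lemma}
\begin{proof}
We first build a witness for the initial state, in which every $B_{t,y}$ equals $P_0$. Let $\mu_0$ be a matching of $P_0$ in $G_0$. The top nodes are $(i,0,\omega_i)$ for $i\in A^*$ with $\omega_i>0$. Every virtual node $(i,t,y)$ will have a $t$-spread player. If $\zeta_ty\ge\kappa_i$, it gets the bundle from Lemma~\ref{lem:optbundle}, which at depth $h-1$ avoids the items matched by $\mu_0$. Otherwise it gets the empty bundle.

For each request of depth $t$ and price $y$, follow a path starting at its item. If the current item is unmatched in $\mu_0$, stop. Otherwise let $j$ be the player matched to it. If $j$ is $t$-spread, create the virtual node $(j,t,y)$ and stop. If not, add $(j,r_j)$ to $F_{t,y}$ and continue from $r_j$.

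At a fixed depth, these paths start at distinct items, none of which is a lead item. A player $j$ can be entered only from its item in $\mu_0$, and a lead item $r_j$ only from $j$. So the paths are finite and pairwise disjoint. Switching $\mu_0$ along the paths of price $y$ shows that the witness condition holds. No virtual node is created at depth $h$.

A virtual node $(i,t,y)$ with an empty bundle has defect $4\psi_ty<4\psi_t\kappa_i/\zeta_t=4\cdot2^{-t}\kappa_i$. The other virtual nodes have defect $0$. An edge $(j,r_j)$ used at depth $t$ contributes at most $\psi_t\gamma_t^{-q}\kappa_j/\theta_t=2^{-t}\kappa_j$. Each player contributes at most once per depth, so the initial defect is at most $8\sum_i\kappa_i\le8$.

Now follow the run of Algorithm~2. Prune the witness after each successful call, once all repairs and deaths have been processed. A new request, or the player of a dying node, of depth $t$ and price $y'$ enters only sets $B_{t,y}$ with $y\le y'$. These prices sum to at most $2y'$. So all prunings together add at most
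\[
\sum_{t\ge1}2\psi_t\,(2^tY+D_t)\le4Y\sum_{t\ge1}2^t\psi_t\le4Y\sum_{t\ge1}2^{-19t}\le Y/2^{10}.
\]
When $\Search(i,0,\omega_i)$ fails for some $i\in A^*$, split this top node off from the others and continue with the witness of the others. By Lemma~\ref{lem:search}, the part split off has defect above $\omega_i$. The defect never becomes negative, so the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}
\paragraph{Case 1: Algorithm 2 stops with $Z\ge2^{11}$.} If $y_\Gamma>y_0$, then every $i\in\Gamma$ was tried at price $y_\Gamma/2$. Either one of these calls created a node of depth $0$ that died, or they all failed. In the latter case $y_\Gamma/2\le16\sum_{i\in\Gamma}x_i\omega_i$, because $x(\Gamma)\ge1/16$. Summing over the groups gives
\[
Z\le1+2D_0+32\,\omega\cdot x .
\]
Lemma~\ref{lem:deaths} now yields $\omega\cdot x\ge Z/38$. Lemma~\ref{lem:fail} yields $\omega(A^*)\le Z/256+Z/960\le Z/200$. The difference is at least $Z/50$. Since $\|\omega\|_1\le nZ$, we can return $\omega$.

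\paragraph{Case 2: Algorithm 2 stops with $Z<2^{11}$.} Let $A$ be the set of players that have a live node of any depth. It meets every group, so we add the edges $G_1$ from Lemma~\ref{lem:groups} to $G$. Requests of different depths or classes may still compete for items. We resolve this by scaling them down.

We claim that there is a fractional assignment of the items in which each player outside $A$ gets one unit along edges of $G$, and each live request of depth $t$ gets a fraction $s_t$ of its item. To check Hall's condition, let $Q\subseteq P\setminus A$ and $N_G(Q)\subseteq J\subseteq R$. Fix a depth $t$ and a class of prices. For a small enough $y$ in this class, the matchable set $B_{t,y}$ contains $Q\cap P_0$ and all live requests of this depth and class. So the number of these requests with item in $J$ is at most
\[
|J|-|Q\cap P_0|=|J|-|Q|+|Q\setminus P_0|\le2(|J|-|Q|),
\]
where we used~\eqref{eq:hall}. By Lemma~\ref{lem:param}, the total demand of all live requests on $J$ is at most $2(|J|-|Q|)\sum_t(4t+4)s_t\le|J|-|Q|$. This proves the claim.

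Choose one live node $(i,t,y)$ for each $i\in A$. Suppose its bundle has $n_w$ live requests of label $w$. By integrality of bipartite $b$-matching, we can find one allocation in which each player outside $A$ gets an item along $G$, and each chosen node gets $\lfloor s_{t+1}n_w\rfloor$ of the items of these requests, for every $w$. The labels are powers of two that do not exceed $\gamma_t$. So the requests granted to the node have mass at least $s_{t+1}\tau_t/2-2\gamma_t=2\gamma_t$. The bundle is $2$-admissible, so player $i$ has value at least $\gamma_t(\zeta_ty)^{-1/q}$. Its cost is therefore at most $\theta_ty$.

The players outside $A$ have total cost at most $\cost(G)$. The graph $G$ consists of $G_0$, $G_1$, and edges of cost at most $\theta_ty$ for each committed request of depth $t$ and price $y$. By Lemmas~\ref{lem:param} and~\ref{lem:deaths}, the allocation costs at most
\[
14b+2\sum_{t\ge0}\theta_t2^tY\le14b+4bY\le2^{14}b .
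\]

\paragraph{Running time.} The price of a group doubles $O(\log n)$ times, so Algorithm~2 makes $O(n\log n)$ calls at depth $0$. Each call of \Search{} has $O(m)$ iterations, and each iteration examines polynomially many pairs. The recursion has depth at most $h$. So there are at most $(n+m)^{O(h)}$ recursive calls, nodes and requests. Each node dies at most once. A repair needs to inspect only the prices of existing requests, and consists of matching computations. The total time is $(n+m)^{O(h)}$. \qed

\section{The full algorithm}\label{sec:final}
We now prove Theorem~\ref{thm:main}.

\subsection{Analysis of approximation guarantee}
We first remove the assumption on the scaling. The smallest value $v_{\min}$ in the optimal allocation lies between $f_i(\{r\})$ and $mf_i(\{r\})$ for some edge $(i,r)$. The optimal cost lies between $v_{\min}^{-q}$ and $nv_{\min}^{-q}$. So we can list polynomially many scaling factors for the valuations, one of which puts the optimal cost in $[2^{-q},1]$. We run the following procedure for each factor and return the best allocation found.

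Run the ellipsoid method~\cite{GLS88} on $[0,2]^P$, and let $x$ be the current center. If $x$ lies outside this box, cut with a side of the box. If $x$ is not plausible, linear programming duality gives an inequality that separates it from all plausible vectors. Otherwise apply Lemma~\ref{lem:main}. If it returns an allocation, stop. If it returns $\omega$, cut with the inequality $\omega\cdot x'\le\omega\cdot x$.

For the correct scaling, no cut removes a point of the cube $\mathbf 1_{A^*}+[0,1/(100n)]^P$. Indeed, all points $x'$ of this cube are plausible, and they satisfy
\[
\omega\cdot x'\le\omega(A^*)+\|\omega\|_1/(100n)<\omega\cdot x .
\]
By the usual volume bound, an allocation is found within $O(n^2\log(2n))$ iterations. It costs at most $2^{14}\gamma_0^{-q}$, while the optimal cost is at least $2^{-q}$. Since $\gamma_0\ge2^{-a}/(512k^2)$, the approximation ratio is at most
\[
2^{1+14/q}/\gamma_0\le2^{a+10+14/q}k^2 .
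\]

\subsection{Analysis of running time}
For every scaling factor, we stop the ellipsoid method after the number of iterations given above. The time bound in Lemma~\ref{lem:main} does not depend on the scaling being correct. So the total running time is $(n+m)^{O(h)}$.

We have written the algorithm with exact $q$-th powers and roots. To work with rational numbers, round the edge costs and the bounds $\theta_t$ up to powers of two, round the target values down to powers of two, and use a rational number between $2b$ and $4b$ in the definition of plausibility. An edge $(j,r_j)$ then contributes at most $2\cdot2^{-t}\kappa_j$ in Lemma~\ref{lem:fail}, so that lemma is unchanged. The final cost grows by a factor of at most $O(2^q)$. This multiplies the ratio by at most $2^{O(1+1/q)}$, and finer rounding makes the extra factor as close to $1$ as desired. \qed

\section{Tool and Computational Resource Disclosure}
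This paper was written by an AI system. No proof relies on computer calculations.

\end{document}
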